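# A two-variable toric g-polynomial and a refinement of Stapledon's subdivision theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stapledon expressed the Kazhdan–Lusztig–Stanley invariants $g$, $f$ and $Z$ of the mapping cylinder of a subdivision in terms of local $h$-polynomials. We show that these three invariants are specializations of one integer polynomial $\gamma(a,b)$, and that his formulas are specializations of one identity. For polytopes, we prove that his formula for $g$ is the constant term in $b$ of an inequality that persists in the next order. This strengthens the Kalai–Braden–MacPherson monotonicity theorem. It also gives linear inequalities for the flag numbers of all polytopes, among them
$$f_{0,d-1}\ge (d-1)(f_0+f_{d-1})-(d+1)(d-2).$$
We deduce that the $Z$-polynomial is $\gamma$-positive for all polytopes of dimension at most 9, and we prove the same for all simple and simplicial polytopes.

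## 1. Introduction

### 1.1 Notation

Let $\Gamma$ be a finite poset whose intervals are Eulerian, and let $\rho(x,y)$ be the length of $[x,y]$. We work in the incidence algebra of functions $p$ with $p(x,y)\in\mathbb Z[t]$ of degree at most $\rho=\rho(x,y)$. Its identity is $\delta$. Put $p^{\rm rev}=t^\rho p(t^{-1})$ and $\hat p=(-1)^\rho p$.

Call $p$ *small* if $\deg p(x,y)<\rho/2$ whenever $x<y$. Products and inverses of small elements are small. Let $\kappa=(t-1)^\rho$. There are unique small elements $g,f$ with diagonal entries 1 such that
$$g^{\rm rev}=g\kappa,\qquad f^{\rm rev}=\kappa f .$$
They are the toric $g$-polynomials of an interval and of its dual, and $f=\hat g^{-1}$. The $Z$-function is $Z=g^{\rm rev}f$. See [S, P1].

If $Y$ is an upper order ideal with complement $X$, then $p_X,p_{XY},p_Y$ denote the three blocks of $p$. For a face $E$ of a polytope $P$, write $p(E)=p(\emptyset,E)$ and $p(P/E)=p(E,P)$. Inequalities between polynomials or power series are coefficientwise.

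### 1.2 Previous results

Let $\Gamma=X\sqcup Y$ be the mapping cylinder of a strong formal subdivision $\sigma:X\to Y$, with local $h$-polynomials $\ell_\sigma$. Let $\lambda=\Delta\ell_\sigma$ be the part of $(1-t)\ell_\sigma$ of degree less than $\rho/2$. Stapledon's main theorem [St, Theorem 1.5] states that
$$g_{XY}=\lambda g_Y,\qquad f_{XY}=-f_X\hat\lambda,\qquad Z_{XY}=\lambda^{\rm rev}Z_Y-Z_X\hat\lambda. \tag{1.1}$$
His remaining formula is the first one solved for $\lambda$. He also treats multiplicative rank-alternating kernels and Eulerian group actions.

Let $F$ be a nonempty face of a polytope $P$, and take $Y=[F,P]$. The first formula becomes
$$g(P)=g(F)\,g(P/F)+\sum_{E\supsetneq F}\lambda(E)\,g(P/E). \tag{1.2}$$
Thus $\lambda(E)$ is the relative $g$-polynomial of Braden and MacPherson. It is nonnegative [BM, BBFK, BL, K1, K2], which gives Kalai's monotonicity $g(P)\ge g(F)g(P/F)$.

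The main known linear inequalities for flag numbers come from Kalai's convolutions of $g$-numbers [Ka2] and from the $\mathbf{cd}$-index [E]. Ferroni and Riccardi [FR] identified $Z(P)$ with the toric $h$-polynomial of the poset of intervals. This gives unimodality when that poset is polytopal, which is not always the case. I know of no earlier general $\gamma$-positivity result for $Z(P)$.

### 1.3 New results

Homogenize by $p[u,u']=u^\rho\,p(u'/u)$. This operation preserves products. Let $u,u',s$ be indeterminates, and set
$$v=u-s,\quad v'=u'-s,\quad a=uu',\quad b=vv',\qquad \Phi=g[u,u']\;g[v,v']^{-1}.$$

**Theorem A.**

1. There are unique integers $\gamma_{ij}(x,y)$ such that
$$\Phi(x,y)=\sum_{2i+2j\le\rho}\gamma_{ij}(x,y)\,a^ib^js^{\rho-2i-2j}.$$
2. The polynomial $\gamma(a,b)=\sum\gamma_{ij}a^ib^j$ satisfies
$$\gamma(t,0)=g,\qquad\gamma(0,t)=f,\qquad Z=\sum_{i,j}\gamma_{ij}\,t^{i+j}(1+t)^{\rho-2i-2j}.$$
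It is multiplicative on products of posets, and duality exchanges $a$ and $b$.
3. For every strong formal subdivision,
$$\Phi_{XY}=\lambda[u,u']\,\Phi_Y-\Phi_X\,\lambda[v,v']. \tag{1.3}$$
The three formulas (1.1) are specializations of (1.3).

Section 2 also gives a version of (1.1) for every kernel, every upper ideal and every finite group action. That extension is formal. The main result is the following strengthening of (1.2).

**Theorem B.** Let $F$ be a nonempty face of any convex polytope $P$. The inequality
$$\gamma(P)\ \ge\ \gamma(F)\,\gamma(P/F)+\sum_{E\supsetneq F}\lambda(E;a)\,\gamma(P/E) \tag{1.4}$$
holds for the coefficients of all monomials $a^ib^j$ with $j\le1$. For $j=0$ it is the equality (1.2).

**Theorem C.** Let $P$ be a $d$-polytope.

1. If $\min(i,j)\le1$, then $\gamma_{ij}(P)\ge0$, and $\gamma(P)\ge\gamma(F)\gamma(P/F)$ holds at $a^ib^j$ for every face $F$.
2. We have $\gamma_{ij}(P)>0$ if $i+j=\deg g(P)$, and $\gamma_{ij}(P)=0$ if $i+j>\deg g(P)$.
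3. If $P$ is simplicial or simple, then all $\gamma_{ij}(P)\ge0$.

By (3.3) below, $\gamma_{i1}\ge0$ is the linear inequality
$$\sum_{H\text{ facet}}\ \sum_{k\le i}g_k(H)\ \ge\ \sum_{k\le i}(d+1-2k)\,g_k(P). \tag{1.5}$$
Let $f_0$, $f_{d-1}$ and $f_{0,d-1}$ count vertices, facets and vertex–facet incidences. The case $i=1$ of (1.5) reads
$$f_{0,d-1}\ \ge\ (d-1)(f_0+f_{d-1})-(d+1)(d-2). \tag{1.6}$$
For simple or simplicial polytopes, this is Barnette's lower bound theorem [Ba]. For $d=4$, it is Kalai's inequality $g_2\ge0$ [Ka1]. For $d=6$, it is not a consequence of Kalai's convolution inequalities (Proposition 5.1).

Write $Z(P)=\sum_m\gamma_m t^m(1+t)^{d+1-2m}$. We call $Z(P)$ *$\gamma$-positive* if all $\gamma_m\ge0$. This property implies unimodality.

**Corollary D.** For every $d$-polytope $P$:

1. $\gamma_m\ge0$ for $m\le3$.
2. $Z(P)$ is $\gamma$-positive if $\deg g(P)\le4$, and hence if $d\le9$. It is also $\gamma$-positive if $P$ is simple or simplicial.
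3. The only root of $Z(P)$ on the unit circle is $-1$. Its multiplicity is $d+1-2\deg g(P)$.

I do not know whether $\gamma_{ij}\ge0$ for all $i,j$ and all polytopes. The first case left open is $\gamma_{22}$ in dimension 10.

## 2. The subdivision formula for an arbitrary kernel

In this section only, $\Gamma$ is any finite poset, $\rho$ is any weak rank function, and $\kappa$ is any kernel. Thus $\kappa$ has diagonal entries 1 and $\kappa^{\rm rev}=\kappa^{-1}$. The elements $g,f,Z$ are defined as before [P1].

At $t=1$, the kernel is unipotent with square $\delta$, so it equals $\delta$. For any upper ideal $Y$ with complement $X$, we may therefore define $\ell$ and $\ell'$ by
$$(t-1)\ell=g_X\,\kappa_{XY}\,\kappa_Y^{-1}g_Y^{-1},\qquad (t-1)\ell'=f_X^{-1}\kappa_X^{-1}\kappa_{XY}\,f_Y. \tag{2.1}$$

**Proposition 2.1.** Both $\ell$ and $\ell'$ are symmetric about degree $(\rho-1)/2$, and
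$$g_{XY}=(\Delta\ell)\,g_Y,\qquad f_{XY}=f_X\,\Delta\ell',\qquad Z_{XY}=(\Delta\ell)^{\rm rev}Z_Y+Z_X\,\Delta\ell'.$$
The same holds in the equivariant incidence algebra of [P2], for any finite group action preserving $Y$ and $\rho$.

*Proof.* The elements $\lambda=g_{XY}g_Y^{-1}$ and $\lambda'=f_X^{-1}f_{XY}$ are small. The blocks of $g^{\rm rev}=g\kappa$ give
$$\lambda^{\rm rev}=(g_X\kappa_{XY}+g_{XY}\kappa_Y)\,\kappa_Y^{-1}g_Y^{-1}=(t-1)\ell+\lambda .$$
Hence $\ell$ is symmetric and $\lambda=\Delta\ell$. In the same way, $(\lambda')^{\rm rev}=(t-1)\ell'+\lambda'$. Finally,
$$Z_{XY}=g_{XY}^{\rm rev}f_Y+g_X^{\rm rev}f_{XY}=\lambda^{\rm rev}Z_Y+Z_X\lambda'.$$
These calculations are equally valid in the equivariant algebra. ∎

In Stapledon's setting, multiplicativity gives $\kappa_{XY}=\kappa^\circ\kappa_Y$, where $\kappa^\circ$ is the restriction of $\kappa$ to the pairs $(x,\sigma(x))$. So (2.1) reduces to his definition of $\ell_\sigma$. The $XY$ block of $\hat gf=\delta$ gives $\lambda'=-\hat\lambda$. This recovers (1.1).

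## 3. The polynomial $\gamma$

We return to the Eulerian kernel. A bar denotes the exchange of $u$ and $u'$ with $s$ fixed. This also exchanges $v$ and $v'$. The equation $g^{\rm rev}=g\kappa$ becomes
$$\overline{g[u,u']}=g[u,u']\,\kappa[u,u'],\qquad \kappa[u,u']=(u'-u)^\rho=\kappa[v,v']. \tag{3.1}$$

### 3.1 Proof of Theorem A

**(1)** By (3.1), $\overline\Phi=\Phi$. So each entry of $\Phi$ lies in $\mathbb Z[a,u+u',s]$. Since
$$u+u'=(a-b+s^2)/s,$$
the elements $a,b,s$ are algebraically independent, and each entry lies in $\mathbb Z[a,b,s^{\pm1}]$.

We must exclude negative powers of $s$. Because $g$ is small, $g[u,u']=\sum_i g_ia^iu^{\rho-2i}$ is a polynomial in $a$ and $u$. Likewise, $g[v,v']^{-1}$ is a polynomial in $b$ and $v$. So each entry of $\Phi$ lies in $\mathbb Z[a,b,s,u]$.

Up to a scalar, the minimal polynomial of $u$ over $\mathbb Q(a,b,s)$ is
$$sz^2-(a-b+s^2)z+sa.$$
By Hensel's lemma it has a root in $s\,\mathbb Q(a,b)[[s]]$. Sending $u$ to this root shows that $\Phi$ has no pole at $s=0$. Homogeneity now gives (1).

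**(2)** We have $g[0,w]=\delta$ for any $w$, and $g[v,v']^{-1}=f[-v,-v']$. This gives the following specializations.

| $(u,u',v,v')$ | $(a,b,s)$ | $\Phi$ |
|---|---|---|
| $(1,t,0,t-1)$ | $(t,0,1)$ | $g$ |
| $(0,1-t,-1,-t)$ | $(0,t,1)$ | $f$ |
| $(t,1,-1,-t)$ | $(t,t,1+t)$ | $Z$ |

Multiplicativity follows from that of $g$. Duality reverses products and exchanges $g$ and $f$. Its effect on $\Phi=g[u,u']f[-v,-v']$ is therefore the substitution $(u,u',v,v')\mapsto(-v,-v',-u,-u')$. This fixes $s$ and exchanges $a$ and $b$.

**(3)** Let $e$ be the diagonal idempotent supported on $Y$. Proposition 2.1 says that $geg^{-1}=e+\lambda$. Therefore
$$(e+\lambda[u,u'])\,\Phi=g[u,u']\,e\,g[v,v']^{-1}=\Phi\,(e+\lambda[v,v']).$$
The $XY$ block of this equation is (1.3). The three rows of the table give (1.1). ∎

### 3.2 An integral formula

Define $N(z)$ in the incidence algebra by
$$N(z)(x,y)=(m+1)\,g_m(x,y)\,z^m\quad\text{if }\rho(x,y)=2m+1,$$
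and by $N(z)(x,y)=0$ if $\rho(x,y)$ is even. The next lemma is a form of an identity of Kalai [Br, Proposition 4.6].

**Lemma 3.1.** Let $\partial=\partial_u+\partial_{u'}$ and $G=g[u,u']$. Then $\partial G=N(uu')\,G$.

*Proof.* The derivation $\partial$ commutes with the bar and kills $\kappa[u,u']$. By (3.1), $(\partial G)G^{-1}$ is symmetric in $u,u'$.

Every monomial $u^p(u')^q$ in an off-diagonal entry of $G$ or $G^{-1}$ has $p>q$. So every monomial of $(\partial G)G^{-1}$ has $p\ge q$, and symmetry forces $p=q$. Such a monomial can only come from $\partial G$ times a diagonal entry of $G^{-1}$. It arises by applying $\partial_u$ to $g_mu^{m+1}(u')^m$. ∎

For nonnegative integers $m_1,\dots,m_r$ with $\sum(2m_k+1)=\rho(x,y)$, define the *word*
$$[m_1,\dots,m_r](x,y)=\sum\ \prod_{k=1}^r(m_k+1)\,g_{m_k}(x_{k-1},x_k).$$
The sum is over chains $x=x_0<\dots<x_r=y$ with $\rho(x_{k-1},x_k)=2m_k+1$.

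**Proposition 3.2.** Put $q(\tau)=\tau a+(1-\tau)b-\tau(1-\tau)$. Then
$$\gamma=\sum_{m_1,\dots,m_r}[m_1,\dots,m_r]\int_{1\ge\tau_1\ge\dots\ge\tau_r\ge0}\ \prod_{k=1}^r q(\tau_k)^{m_k}\,d\tau. \tag{3.2}$$

*Proof.* Take $s=1$, and let $M(\tau)=g[v+\tau,v'+\tau]\,g[v,v']^{-1}$. Since $(v+\tau)(v'+\tau)=q(\tau)$, Lemma 3.1 gives $M'=N(q(\tau))M$. Also $M(0)=\delta$ and $M(1)=\gamma$. Iterated integration gives (3.2). It terminates because $N$ vanishes on the diagonal. ∎

### 3.3 The coefficient of $b$

From now on, one-variable polynomials are written in the variable $a$ when they are compared with $\gamma$. Put $\gamma^{(1)}=\sum_i\gamma_{i1}a^i$. For $p=\sum p_ka^k$ in the incidence algebra, put
$$p^\sharp=\sum_k(\rho-2k)\,p_k\,a^k.$$
The map $p\mapsto p^\sharp$ is a derivation.

With $u,u'$ fixed, Lemma 3.1 gives $d\Phi/ds=\Phi N(b)$. Evaluate this at $u=s=1$ and $u'=a$. There $b=0$ and $db/ds=1-a$. Also, $N(0)$ is the indicator function of the cover relation. We obtain
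$$(1-a)\,\gamma^{(1)}(x,y)=\sum_{x\le z\lessdot y}g(x,z)-g^\sharp(x,y). \tag{3.3}$$

## 4. Proof of Theorem B

The $b^0$ part of (1.4) is (1.2). For the $b^1$ part, apply (3.3) to $P$, to $F$ and to each $P/E$. Then use the following three facts:

- $g(H)=\sum_{F\le E\le H}\lambda(E)g(E,H)$ for each facet $H\supseteq F$;
- $g_{XY}^\sharp=\lambda^\sharp g_Y+\lambda g_Y^\sharp$;
- $\lambda(F)=g(F)$.

After cancellation, the claim becomes
$$\frac{\sum_{H\not\supseteq F}g(H)}{1-a}\ \ge\ \frac{\sum_{F'}g(F')}{1-a}\,g(P/F)+\sum_{E\supsetneq F}\frac{\lambda^\sharp(E)}{1-a}\,g(P/E). \tag{4.1}$$
Here $H$ runs over facets of $P$, and $F'$ over facets of $F$.

We prove (4.1) by estimating the rank of one module in two ways. Restriction to facets gives an upper bound, and Lefschetz strings give a lower bound.

### 4.1 Intersection cohomology of fans

Linear forms have degree 1. For a cone $G$, let $V_G$ be its span, $|G|$ its dimension, and $A_G=\operatorname{Sym}V_G^*$. A subscript $+$ on a graded ring denotes its ideal of positive-degree elements.

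A sheaf $\mathcal F$ on a fan consists of graded $A_G$-modules $\mathcal F_G$ with compatible restrictions to faces. Its sections $\mathcal F(\Sigma)$ on a subfan are the compatible families. For each cone $G$ there is a *minimal sheaf* $\mathcal L^G$, characterized as follows:

- it vanishes on cones not containing $G$, and $\mathcal L^G_G=A_G$;
- for $E>G$, the map $\mathcal L^G_E\to\mathcal L^G(\partial E)$ is a minimal free cover over $A_E$.

These sheaves are flabby, meaning that sections on subfans extend. Write $\mathcal L=\mathcal L^{\{0\}}$. We use three published results.

**(I)** [BBFK, BL, K1]; see [Br, §2]. The free module $\mathcal L^G_E$ has $g_k(G,E)$ generators of degree $k$. For $G<E$, the kernel of $\mathcal L^G_E\to\mathcal L^G(\partial E)$ vanishes in degrees at most $\rho(G,E)/2$.

**(II)** [BBFK]. If a fan $\Sigma$ has convex, full-dimensional support in a vector space $U$, then $\mathcal L(\Sigma)$ is a finitely generated free module over $A=\operatorname{Sym}U^*$.

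**(III)** Relative hard Lefschetz [K2]; the complete case is [K1]. In the situation of (II), put
$$W=\ker\big(\mathcal L(\Sigma)/A_+\to\mathcal L(\partial\Sigma)/A_+\big).$$
If $\omega$ is a strictly convex conewise linear function, then $\omega^{\dim U-2k}:W_k\to W_{\dim U-k}$ is an isomorphism for $2k\le\dim U$.

The next lemma is a standard consequence of (I).

**Lemma 4.1.** A nonzero homomorphism $\phi:\mathcal L^G\to\mathcal L^{G'}$ of degree $c$ satisfies $|G'|+2c\ge|G|$. If equality holds, then $G=G'$ and $\phi$ is a scalar.

*Proof.* Choose $E$ minimal with $\phi_E\ne0$. The image of $\phi_E$ restricts to zero on $\partial E$. By (I), some generator of degree at most $\rho(G,E)/2$ maps to a nonzero element of degree at least $\rho(G',E)/2$. This gives the inequality.

Equality forces $G=E=G'$ and $c=0$, so $\phi_G$ is a scalar. After subtracting this scalar from $\phi$, the same argument shows that the difference is zero. ∎

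### 4.2 The faces not containing $F$

Replace $P$ by the cone $C$ over it, spanning a vector space $V$, and replace faces by their cones. Choose $\xi$ in the relative interior of $F$, and choose $\omega\in V^*$ with $\omega(\xi)=1$. Choose linear forms $\theta_1,\dots,\theta_{|F|-1}$ that vanish on $\xi$ and restrict to a basis of $(V_F/\mathbb R\xi)^*$. Put
$$T=\mathbb R[\theta_1,\dots,\theta_{|F|-1}],\qquad B=T[\omega],\qquad R_E=\operatorname{Sym}(V_E/V_F)^*,\qquad R=R_C.$$
Then $\operatorname{Sym}(V_E/\mathbb R\xi)^*=R_E\otimes T$, and restriction identifies $B$ with $A_F$.

For $E\ge F$, let $X_E$ be the fan of faces of $E$ not containing $F$. Projection along $\xi$ identifies $X_E$ with a fan whose support is the convex cone $(E+\mathbb R\xi)/\mathbb R\xi$. Its boundary is $\bigcup_{F\le G<E}X_G$.

The function $\omega$ is strictly convex on this fan. To see this, normalize the inward equation $\phi_H$ of each facet $H\not\supseteq F$ of $E$ by $\phi_H(\xi)=1$. Each $\omega-\phi_H$ descends to $V_E/\mathbb R\xi$, and on $X_E$ we have $\omega=\max_H(\omega-\phi_H)$.

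Define a sheaf $\mathcal N$ on the faces of the quotient cone $C/F$ by
$$\mathcal N_E=\mathcal L(X_E).$$
It is flabby, and $B$ acts on it by sheaf endomorphisms. By (II), $\mathcal N_E$ is free over $R_E\otimes T$. Define graded $B$-modules
$$Q_E=\mathcal N_E/R_+,\qquad K_E=\ker\big(Q_E\to\mathcal N(\partial E)/R_+\big),$$
where $\partial E$ is taken in $C/F$. Let $W_E$ be the space in (III) for the projected fan $X_E$.

**Lemma 4.2.**

1. $Q_E$ has a finite filtration by graded $B$-submodules whose associated graded module is $\bigoplus_{F\le G\le E}K_G\otimes I(G,E)$. Here $I(G,E)$ is a graded vector space with Hilbert series $g(G,E)$, and $B$ acts on the first factor.
2. $K_E$ is finitely generated and free over $T$, and $K_E/T_+=W_E$.
3. $W_E$ has Hilbert series $\ell(\emptyset,E)$.

*Proof.* **(1)** Let $\mathcal M^G$ denote the minimal sheaves on $C/F$. We claim that
$$\mathcal N\cong\bigoplus_G K_G\otimes\mathcal M^G \tag{4.2}$$
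as sheaves of $R$-modules. This is the decomposition theorem of [BBFK, BL]. We recall the proof because our stalks may have infinite rank.

Suppose the isomorphism has been constructed on $\partial E$. The free $R_E$-module $M=\bigoplus_{G<E}K_G\otimes\mathcal M^G_E$ maps onto $\mathcal N(\partial E)$, and this map is an isomorphism modulo $R_+$. Lift it to $\mathcal N_E$. By flabbiness, we can also lift $K_E$ into the kernel of $\mathcal N_E\to\mathcal N(\partial E)$. The resulting map
$$M\oplus(K_E\otimes R_E)\to\mathcal N_E$$
is a map of nonnegatively graded free modules and an isomorphism modulo $R_+$. Hence it is an isomorphism, proving (4.2).

Put $I(G,E)=\mathcal M^G_E/R_+$. Then $Q_E=\bigoplus_{G,k}K_G\otimes I(G,E)_k$. Give the summand indexed by $(G,k)$ the *weight* $|G|+2k$.

In homogeneous bases of the $K_G$, a homogeneous element of $B$ acts on (4.2) by a matrix of homomorphisms between minimal sheaves. By Lemma 4.1, it does not lower weights, and only its scalar entries $\mathcal M^G\to\mathcal M^G$ preserve them. These scalar entries give the natural action of $B$ on $K_G$, as one sees at the stalk $G$. So the decreasing filtration by weight proves (1).

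**(2)** The smallest step of this filtration is $K_E$, of weight $|E|$. Thus $Q_E/K_E$ has a finite filtration by shifts of the $K_G$ with $G<E$. By induction it is free over $T$. Consequently,
$$0\to K_E\to Q_E\to\mathcal N(\partial E)/R_+\to0$$
splits over $T$. Since $Q_E$ is finitely generated and free, so is $K_E$. Reduction modulo $T_+$ gives $K_E/T_+=W_E$.

**(3)** Let $c_G$ be the Hilbert series of $\ker(\mathcal L_G\to\mathcal L(\partial G))$. By flabbiness, $\mathcal L(\Sigma)$ has Hilbert series $\sum_{G\in\Sigma}c_G$. Apply this to the faces of a single cone, and compare with (I) and $g=g^{\rm rev}\kappa^{-1}$, where $\kappa^{-1}=(1-t)^\rho$. This gives
$$c_G=g^{\rm rev}(G)/(1-t)^{|G|}.$$
Let $h_E$ be the Hilbert series of $Q_E/T_+$. By (II),
$$(1-t)h_E=(1-t)^{|E|}\sum_{G\in X_E}c_G=\big(g_X^{\rm rev}\,(\kappa^{-1})_{XY}\big)(\emptyset,E).$$
Since $(\kappa^{-1})_{XY}=-\kappa_X^{-1}\kappa_{XY}\kappa_Y^{-1}$, equation (2.1) gives $h_E=(\ell g_Y)(\emptyset,E)$.

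On the other hand, (1) and (2) give $h_E=\sum_G\operatorname{Hilb}(W_G)\,g(G,E)$. As $g_Y$ is invertible, (3) follows. ∎

### 4.3 The rank estimates

Let $K$ be a nonnegatively graded $B$-module that is finitely generated over $T$. Define
$$e_i(K)=\operatorname{rank}_T(B\cdot K_{\le i}),\qquad e(K)=\sum_{i\ge0}e_i(K)\,a^i .$$
If $0\to K'\to K\to K''\to0$ is exact, then $BK_{\le i}$ surjects onto $BK''_{\le i}$, and the kernel contains $BK'_{\le i}$. Hence $e(K)\ge e(K')+e(K'')$. Lemma 4.2(1) now gives
$$e(Q_C)\ \ge\ \sum_{E\ge F}e(K_E)\,g(P/E). \tag{4.3}$$

**Upper bound.** We claim that
$$e(Q_C)\ \le\ \frac{\sum_{H\not\supseteq F}g(H)}{1-a}. \tag{4.4}$$
Choose $e_i(Q_C)$ elements of $B(Q_C)_{\le i}$ that are independent over $T$, and lift them to $B(\mathcal N_C)_{\le i}$. The lifts are independent over $R\otimes T$. Indeed, $\mathcal N_C$ is free, and some maximal minor of their coefficient matrix is nonzero modulo $R_+$.

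The maximal cones of $X_C$ are the facets $H\not\supseteq F$. So restriction embeds $\mathcal N_C$ in $\bigoplus_H\mathcal L_H$. Since $\xi\notin V_H$, restriction also identifies $R\otimes T$ with $A_H$. Our lifts land in $\bigoplus_HA_H(\mathcal L_H)_{\le i}$, which by (I) is free of rank $\sum_H\sum_{k\le i}g_k(H)$. This proves (4.4).

**Lower bound from Lefschetz strings.** For every $E\ge F$,
$$e(K_E)\ \ge\ \frac{\lambda^\sharp(E)}{1-a}. \tag{4.5}$$
By (III) and Lemma 4.2(3), $W_E$ has a basis of strings
$$w,\ \omega w,\ \dots,\ \omega^{|E|-2k-1}w\qquad(\deg w=k).$$
Exactly $(\Delta\ell)_k=\lambda_k(E)$ strings start in degree $k$. The strings with $k\le i$ lift to $B(K_E)_{\le i}$. By Lemma 4.2(2), the lifts form part of a $T$-basis of $K_E$. This proves (4.5).

**Lower bound at $F$.** We also have
$$e(K_F)\ \ge\ \frac{\sum_{F'}g(F')}{1-a}. \tag{4.6}$$
Here $K_F=\mathcal L(X_F)$, and $X_F$ is the whole boundary of $F$. For each facet $F'$ of $F$, extend each free generator of $\mathcal L_{F'}$ of degree at most $i$ to a homogeneous section on $X_F$. Multiply it by the product of the equations of all other facets of $F$, an element of $A_F\cong B$.

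The resulting sections lie in $B(K_F)_{\le i}$. Those constructed from $F'$ vanish on every other facet. Their restrictions to $F'$ are independent over $A_{F'}\cong T$. So all these sections are independent over $T$, proving (4.6).

Now combine (4.3) and (4.4), using (4.6) for $E=F$ and (4.5) for $E>F$. The result is (4.1), and Theorem B is proved. ∎

## 5. Consequences

### 5.1 Proof of Theorem C

**(1)** The case $j=0$ is Karu's theorem $g\ge0$. For $j=1$, take $F=P$ in Section 4. Then $Q_C=K_C$ and $\lambda(P)=g(P)$. So (4.4), (4.5) and (3.3) give $\gamma^{(1)}(P)\ge0$. This uses only the complete case of (III).

The sum in (1.4) is therefore nonnegative for $j\le1$, which gives the product inequality. The cases $i\le1$ follow by duality.

**(2)** Put $D=\deg g(P)$. All words are nonnegative on $P$. If $[m_1,\dots,m_r](P)>0$, then repeated use of Kalai's monotonicity gives $\sum m_k\le D$. By (3.2), $\gamma(P)$ has total degree at most $D$.

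Since $\gamma_{D0}=g_D>0$, some word with $\sum m_k=D$ is positive. Each such word contributes to the degree-$D$ part of $\gamma(P)$ a positive multiple of
$$\int_{1\ge\tau_1\ge\dots\ge\tau_r\ge0}\ \prod_k\big(\tau_ka+(1-\tau_k)b\big)^{m_k}\,d\tau .$$
All $D+1$ coefficients of this form are positive, and no other words contribute in degree $D$.

**(3)** By duality, assume that $P$ is simplicial. Set $s=1$, so that $u=1+v$ and $u'=1+v'$. For a polynomial $U(v,v')$, let $U_>$ be the sum of its terms with larger exponent in $v$ than in $v'$. Define
$$\Pi(U)=U-(U-\overline U)_> .$$
The operator $\Pi$ fixes symmetric polynomials, kills every $U$ with $U=U_>$, and commutes with multiplication by $b=vv'$.

Every proper face $E$ is a simplex, so $\gamma(E)=1$. Hence $g[u,u']=\Phi\,g[v,v']$ gives
$$g[u,u'](P)=\gamma(P)+\sum_{E<P}g[v,v'](P/E).$$
The operator $\Pi$ fixes $\gamma(P)$ and kills the sum. Therefore
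$$\gamma(P)=\sum_kg_k(P)\,\Psi_{k,\,d+1-k},\qquad \Psi_{p,q}=\Pi\big(u^q(u')^p\big).$$
Clearly $\Psi_{p,p}=a^p$. For $q>p$, apply $\Pi$ to the identity
$$u^q(u')^p=u^{q-1}(u')^p+v\,u^{q-1}+b\sum_{r<p}u^{q-1}(u')^r.$$
This gives
$$\Psi_{p,q}=\Psi_{p,q-1}+b\sum_{r<p}\Psi_{r,q-1}.$$
By induction on $q$, each $\Psi_{p,q}$ with $q\ge p$ has nonnegative coefficients in $a,b$. So does $\gamma(P)$. ∎

For example, the 4-dimensional cross-polytope has $g=1+3t+2t^2$. The recursion gives
$$\gamma=1+3a+11b+2(a^2+ab+b^2).$$
Setting $a=0$ recovers the toric $g$-polynomial of the 4-cube.

### 5.2 Proof of Corollary D

By Theorem A, $\gamma_m=\sum_{i+j=m}\gamma_{ij}$. If $m\le3$, every term has $\min(i,j)\le1$. So (1) and (2) follow from Theorem C, together with $\deg g(P)\le d/2$. Theorem C(2) also gives the multiplicity of the root $-1$.

Suppose $|t|=1$ and $t\ne-1$. Then $z=t/(1+t)^2$ is real and at least $1/4$. At $a=b=z$ we have $q(\tau)\ge0$, so every term of (3.2) is nonnegative. The term for $[0,\dots,0]$ is positive. Hence $Z(P;t)=(1+t)^{d+1}\gamma(z,z)\ne0$. ∎

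### 5.3 Comparison with Kalai's inequalities

A *Kalai convolution* is a product, in the incidence algebra, of functionals $\gamma_{i0}$ and $\gamma_{0i}$, each restricted to intervals of one fixed positive length. These functionals are the $g$-numbers of an interval and of its dual. So every Kalai convolution is nonnegative on polytopes.

**Proposition 5.1.** On 6-polytopes, $\gamma_{11}$ is not a nonnegative combination of Kalai convolutions.

*Proof.* At $a=b=0$, formula (3.2) expresses the constant 1 on intervals of any given length as a combination of words. Flag numbers are convolutions of these constants, and convolution concatenates words. So the words span all flag numbers. For 6-polytopes there are 13 words, and the flag numbers span a space of dimension 13 [BB]. Hence the words form a basis.

Call $r$ the *size* of $[m_1,\dots,m_r]$. By (3.2), the functionals $\gamma_{i0}$ and $\gamma_{0i}$ on intervals of length $\rho>2i$ involve only words of size at most $\rho-2i$. The words of that maximal size have positive coefficients. So in a nonnegative combination of convolutions, the words of largest size cannot cancel.

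The functional $\gamma_{11}$ involves only words of size at most 3. The same must then hold for every convolution used to express it. Apart from $\gamma_{20}$ and $\gamma_{02}$, every factor of such a convolution has $\rho-2i\le2$. By parity, such a factor involves only words of maximal size, so it is a nonnegative combination of words. We would therefore have
$$\gamma_{11}=x\gamma_{20}+y\gamma_{02}+(\text{a nonnegative combination of words}),\qquad x,y\ge0.$$
Formula (3.2) gives the following coefficients.

| | $[2,0,0]$ | $[0,0,2]$ | $[3]$ |
|---|---|---|---|
| $\gamma_{20}$ | $1/10$ | $1/60$ | $-3/20$ |
| $\gamma_{11}$ | $1/20$ | $1/20$ | $-1/5$ |
| $\gamma_{02}$ | $1/60$ | $1/10$ | $-3/20$ |

The first two columns together force $x+y\le6/7$. The third forces $x+y\ge4/3$, a contradiction. ∎
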